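# Sextic resolvents over an arbitrary base and the mass of quintic rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhargava (over $\mathbb Z$) and O'Dorney (over Dedekind domains) showed that every quintic ring has a sextic resolvent, unique if the ring is maximal. We show that the existence statement holds over a Noetherian ring exactly when the ring is regular of dimension at most two, and in that case we determine exactly when the resolvent is unique. Over an arbitrary scheme, existence and uniqueness hold as soon as three fibre types are avoided. We count the resolvents of primitive rings exactly and find the optimal exponent in general. Finally, we evaluate the constant in Bhargava's count of orders in quintic fields, solving a problem he posed.

## 1. Introduction

### Definitions

A *quintic algebra* $Q$ over a ring or scheme $R$ is a commutative algebra that is locally free of rank 5. Put $L=Q/R$. Following O'Dorney [O], a *resolvent* of $Q$ consists of a locally free module $M$ of rank 5, a map $\phi:\Lambda^4L\otimes L\to\Lambda^2M$ and an isomorphism $\theta:\Lambda^5M\to(\Lambda^4L)^{\otimes3}$. These must satisfy one identity, which we state in local coordinates.

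A *frame* is a basis $e_1,\dots,e_4$ of $L$. Given a frame, put
$$\Phi_Q(x;y,z)=\det(x,y,z,yz)\qquad(x,y,z\in L).$$
A *box* is an alternating $5\times5$ matrix $A=(a_{ij})$ of linear forms in $X_1,\dots,X_4$. We view $A(x)$ as an alternating form on $R^5$. Let $P(x)\in R^5$ have as $i$-th entry $(-1)^{i+1}$ times the Pfaffian of $A(x)$ with row and column $i$ removed. Put
$$\Phi_A(x;y,z)=A(x)\big(P(y),P(z)\big).$$
In bases compatible with $\theta$, the map $\phi$ is a box $A$, and the required identity is $\Phi_A=\Phi_Q$. We then call $A$ a *box for $Q$*.

Isomorphisms of resolvents are the identity on $Q$. Thus over a local ring the resolvents of a framed $Q$ are the $\mathrm{SL}_5(R)$-orbits of boxes for $Q$. Let $r(Q)$ be the number of isomorphism classes of resolvents.

The *content* $\mathfrak n(Q)$ is the ideal generated by the coefficients of $\Phi=\Phi_Q$. We call $Q$ *primitive* if $\mathfrak n(Q)=(1)$. As in [O], let $\mathfrak c(Q)\subseteq\mathfrak n(Q)^2$ be the ideal generated by the coefficients of
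$$F(a,b,c,d,e)=\Phi(a;b,c)\Phi(a;d,e)-\Phi(a;b,d)\Phi(a;c,e)+\Phi(a;b,e)\Phi(a;c,d).$$

### Previous results

- Bhargava [B2] over $\mathbb Z$, and O'Dorney [O, Theorem 1.2] over Dedekind domains, showed that boxes parametrize quintic algebras with a resolvent. They showed that every quintic algebra has a resolvent and that a maximal one has only one. The parametrization extends formally to any base (§2), so the questions are existence and uniqueness.
- Over more general bases, existence and uniqueness were known for *Gorenstein* algebras. This is due to Casnati [C] and, over an arbitrary base, to Landesman–Vakil–Wood [LVW].
- Over a Dedekind domain, [O, Theorem 6.1] gives $r(Q)\le\prod_{\mathfrak p}(1+N\mathfrak p+\dots+N\mathfrak p^4)^{v_{\mathfrak p}(\mathfrak c)}$ when $\mathfrak c\neq0$. This is about $N(\mathfrak c)^4$. (The bound in terms of the content alone quoted in [ST, proof of Lemma 3] cannot hold as stated: [O, Example 7.2] is primitive and has $p+1$ resolvents.)
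- Bhargava [B3, Theorem 2] proved that the number of orders in quintic fields with $|\mathrm{Disc}|<X$ is asymptotic to $\frac{13}{120}\alpha X$. Here $\alpha=\prod_p\alpha_p$, and
$$\alpha_p=\frac{p-1}{p}\sum_Q\frac{|\mathrm{Disc}\,Q|_p}{\#\mathrm{Aut}\,Q}$$
is a sum over quintic $\mathbb Z_p$-algebras of nonzero discriminant. He posed there the problem of evaluating $\alpha_p$ in closed form. I know of no earlier solution.

### New results

**Theorem A.** *Over any scheme, a quintic algebra with $\mathfrak c(Q)=(1)$ has a resolvent, unique up to unique isomorphism. The condition $\mathfrak c(Q)=(1)$ holds if and only if no geometric fibre is one of*
$$k\times k[x,y,z]/(x,y,z)^2,\qquad k[x,y,z]/(x^3,xy,xz,y^2,yz,z^2),\qquad k[x,y,z,w]/(x,y,z,w)^2.$$
*Each of these three algebras has non-isomorphic resolvents.*

These are the "very degenerate" algebras of [O], where the case of a field is treated. That treatment appeals to smoothability in positive characteristic, which we do not need.

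**Theorem B.** *Let $R$ be a Noetherian ring.*

1. *Every quintic $R$-algebra has a resolvent if and only if $R$ is regular of dimension at most $2$.*
2. *If $R$ is a regular domain of dimension at most $2$, then $r(Q)=1$ if and only if $\mathfrak c(Q)$ lies in no prime of height at most $1$. If $R$ is not a field, this holds for every maximal $Q$.*

Thus O'Dorney's theorem holds over $\mathbb Z[T]$, $\mathbb Z_p[[T]]$ and smooth affine surfaces, and it cannot be extended further among Noetherian rings.

**Theorem C.** *Let $R$ be a discrete valuation ring with uniformizer $\pi$ and residue field $\mathbb F_q$. Suppose $\mathfrak n(Q)=(\pi^n)$ and $\mathfrak c(Q)=(\pi^{2n+m})$.*

1. *If $n=0$, then $r(Q)=1+q+\dots+q^m$.*
2. *In general, $r(Q)\le128\,(n+1)^5q^{3n}(1+q+\dots+q^m)$.*
3. *For every $n,m\ge0$, some such $Q$ has $r(Q)\ge q^{3n+m}/8$.*

Over a Dedekind domain, $r(Q)$ is the product of the local numbers (§6). So a primitive quintic ring over $\mathbb Z$ with $\mathfrak c=(c)$, $c>0$, has exactly $\sum_{d\mid c}d$ resolvents. This parallels Bhargava's quartic formula [B1]. Without primitivity we get $r(Q)\ll_\varepsilon c^{3/2+\varepsilon}$. This lowers the exponent from $4$ to $3/2$, which is optimal. We do not obtain an exact formula when $n>0$.

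**Theorem D.** *Let $R$ be a complete discrete valuation ring with residue field $\mathbb F_q$, of any characteristic. Put $t=1/q=|\pi|$ and*
$$f(t)=1+t^2+t^3+3t^4+t^5+2t^6+t^7+3t^8+t^9+t^{10}+t^{12}.$$
*Summing over quintic $R$-algebras of nonzero discriminant,*
$$(1-t)\sum_Q\frac{|\mathrm{Disc}\,Q|}{\#\mathrm{Aut}\,Q}=\frac{f(t)}{(1-t^2)(1-t^3)(1-t^8)}.$$
*In particular, Bhargava's constant is $\alpha=\zeta(2)\zeta(3)\zeta(8)\prod_pf(1/p)\approx4.35$.*

## 2. Preliminaries

We use two facts from [B2, (21), (22)] and [O, Lemma 3.1 and its proof].

**(F1)** A frame lifts uniquely to a basis $1,e_1,\dots,e_4$ whose structure constants satisfy $c_{12}^1=c_{12}^2=c_{34}^3=c_{34}^4=0$. In this basis the $c_{ij}^k$ with $i,j,k\ge1$ are universal integral linear forms in the coefficients of $\Phi_Q$. The $c_{ij}^0$ are universal integral quadratic forms in them.

**(F2)** Every box $A$ is a box for a unique framed algebra $Q_A$.

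The derivation of (F1) is valid over any ring. Fact (F2) is a list of polynomial identities over $\mathbb Z$ in the 40 coefficients of $A$, so it also holds over any ring.

By (F1), framed algebras are the points of an affine $\mathbb Z$-scheme $\mathcal B$ of finite type with a $\mathrm{GL}_4$-action. It is a cone: for each scalar $a$ there is an algebra $Q[a]$ with $\Phi_{Q[a]}=a\Phi_Q$.

We have $A(x)P(x)=0$. Checking on basis vectors also gives
$$\mathrm{Pf}\big(A(x)(w_i,w_j)\big)_{1\le i,j\le4}=\det(P(x),w_1,\dots,w_4).$$
Consequently
$$F(x_1,\dots,x_5)=\det\big(P(x_1),\dots,P(x_5)\big),\qquad \Phi_{a\,g^TAg}=a^5(\det g)^2\,\Phi_A.\tag{1}$$
In particular, $\mathfrak c(Q_A)$ is the ideal of maximal minors of the $5\times10$ coefficient matrix of $P$.

Let $u_1,\dots,u_5$ be the standard basis of $R^5$. Write a box in blocks as
$$\beta=(a_{23},a_{31},a_{12}),\quad\gamma=(a_{14},a_{24},a_{34}),\quad\gamma'=(a_{15},a_{25},a_{35}),\quad\ell=a_{45}.$$
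Then
$$P=(\ell\beta-\gamma\times\gamma',\ -\beta\cdot\gamma',\ \beta\cdot\gamma).\tag{2}$$
If $\gamma=0$, it follows that
$$\Phi_A(x;y,z)=\ell(y)\ell(z)\det(\beta x,\beta y,\beta z).\tag{3}$$

One algebra plays a special role:
$$Q_*=k[\xi,\eta,\zeta]/I,\qquad I=(\xi^2,\xi\eta,\xi\zeta,\eta^2,\zeta^2),$$
with frame $\xi,\eta,\zeta,\eta\zeta$. Consider the box with $a_{13}=a_{24}=X_2$, $a_{14}=a_{25}=X_3$, $a_{35}=-X_1$, and all other entries above the diagonal zero. It has
$$P=(X_1X_2,\,-X_1X_3,\,-X_3^2,\,X_2X_3,\,-X_2^2),\qquad\Phi_A=(y_2z_3+y_3z_2)\det(x,y,z,e_4).$$
So it is a box for $Q_*$, and $F_{Q_*}\ne0$.

**Lemma 1.** *Let $Q$ be a framed algebra over a field $k$. Then $F_Q=0$ if and only if*
$$\Phi_Q=\ell(y)\ell(z)\det(x,y,z,v)\quad\text{for some }\ell\in L^*,\ v\in L.\tag{4}$$
*Every form (4) comes from a box over $k$. If $k$ is algebraically closed and $F_Q\neq0$, then the closure of the $\mathrm{GL}_4$-orbit of $Q$ contains $Q_*$.*

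*Proof.* By (3), every form (4) comes from a box with $\gamma=\gamma'=0$. Such a box has $P_4=P_5=0$, so $F=0$.

Let $k$ be algebraically closed. For a finite $k$-algebra $E$, let $\rho(E)$ be the largest rank of a form $(a,b)\mapsto\lambda(ab)$ with $\lambda\in E^*$.

*Suppose $\rho(Q)\ge4$,* attained by $\lambda$. The hyperplane $\ker\lambda$ is not a maximal ideal, so it contains a unit. Multiplying $\lambda$ by this unit, we may assume $\lambda(1)=0$. The induced form on the 3-space $\ker\lambda/k$ then has rank at least 2.

In this space choose an isotropic $\eta$ outside the radical, then $\zeta$ with $\lambda(\eta\zeta)=1$, then $\xi\ne0$ orthogonal to both. Then $1,\xi,\eta,\zeta,\eta\zeta$ is a basis of $Q$, and $\lambda$ is the last coordinate. Since $\lambda(\eta^2)=\lambda(\xi\eta)=0$, the multiplication table in the basis $1,\epsilon^3\xi,\epsilon^2\eta,\epsilon^3\zeta,\epsilon^5\eta\zeta$ tends to that of $Q_*$ as $\epsilon\to0$. In particular $F_Q\ne0$.

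*Suppose $\rho(Q)\le3$.* The function $\rho$ is additive on products. If $(E,\mathfrak m)$ is local and $\lambda(\mathfrak m^i)\ne0$, the radical of the form is an ideal not containing $\mathfrak m^i$, so $\rho(E)\ge i+1$. Hence either $Q=k\times E$ with $E$ local and $\mathfrak m^2=0$, or $Q$ is local with $\mathfrak m^3=0$.

In the local case, if $\lambda(\mathfrak m^2)\neq0$, the rank of the form on $Q$ exceeds the rank of the induced form on $\mathfrak m/\mathfrak m^2$ by at least 2. So all these induced forms have rank 1. A sum of two non-proportional symmetric forms of rank 1 has rank 2, so $\dim\mathfrak m^2\le1$.

Thus $Q$ is one of the three algebras in Theorem A. Each has a complement to $k$ on which $yz=\ell(y)\ell(z)v$, which gives (4).

Finally, let $k$ be arbitrary, with $F_Q=0$ and $\Phi_Q\ne0$. Then (4) holds over $\bar k$. The line $\bar kv=\{x:\Phi(x;\cdot,\cdot)=0\}$ is defined over $k$, so we may take $v\in L$. Then $\ell\otimes\ell$ is a symmetric form of rank 1 over $k$. It therefore equals $a\,\ell'\otimes\ell'$ with $a\in k$ and $\ell'\in L^*$, and we absorb $a$ into $v$. ∎

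A subspace of $k^5$ is *isotropic* for a box if every $A(x)$ vanishes on it. A *kernel vector* is a nonzero vector killed by every $A(x)$.

**Lemma 2.** *Let $A$ be a box over a field $k$.*

(a) *There is an isotropic plane. If $\Phi_A\ne0$, there are at least two.*

(b) *$\Phi_A=0$ if and only if there is a kernel vector or an isotropic 3-space.*

*Proof.* (a) Let $x\ne0$ and $0\ne v\in\ker A(x)$. The pairing $(y,w)\mapsto A(y)(v,w)$ on $k^4\times(k^5/kv)$ has a nonzero left kernel, hence a nonzero right kernel. So $v$ lies in an isotropic plane. If there is only one isotropic plane, it therefore contains every $P(x)$, and $\Phi_A=0$.

(b) Suppose $u_4$ is a kernel vector ($\gamma=0$, $\ell=0$) or $\langle u_1,u_2,u_3\rangle$ is isotropic ($\beta=0$). By (2), $P$ takes values in an isotropic subspace, so $\Phi_A=0$.

Conversely, let $\Phi_A=0$. By (1) we may assume $P_5=0$. The restrictions of the $A(x)$ to $\langle u_1,\dots,u_4\rangle$ then form a linear space of decomposable 2-forms. Pairwise meeting lines in $\mathbb P^3$ are concurrent or coplanar. So these restrictions either share a linear factor or kill a common vector. In the first case we get an isotropic 3-space.

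In the second case take the vector to be $u_4$, so that $\gamma=0$. By (3), either $\ell=0$ or $\operatorname{rank}\beta\le2$. If $\ell=0$, then $u_4$ is a kernel vector. Otherwise $u_4$ and a plane in $k^3$ containing $\operatorname{im}\beta$ span an isotropic 3-space. ∎

## 3. A normal form

Indices $i\in\{1,2,3\}$ are read cyclically. Call a frame *adapted* if the three elements $\varepsilon_i=\Phi(e_i;e_{i+1},e_{i+2})$ are units. Over a local ring, an adapted frame exists whenever the reductions satisfy $\bar\Phi\neq0$ and $\bar F=0$. Indeed, in (4) the vectors with $\ell=1$ span the whole space, so three of them are independent modulo $v$.

Call a box *normal* if, with units $\varepsilon_i$,
$$\beta_i=\varepsilon_iX_i+b_iX_4,\qquad \ell=\sum_{i=1}^3\varepsilon_i^{-1}X_i+b_4X_4,$$
$$\gamma_i=s_iX_{i+1}+t_iX_4,\qquad\gamma_i'=s_i'X_{i+1}+t_i'X_4.$$
Its parameters are $\tau=(\varepsilon,b)\in(R^\times)^3\times R^4$ and the $2\times6$ matrix $C$ with rows $(s,t)$ and $(s',t')$. The group $\mathrm{SL}_2$, acting on $u_4,u_5$, fixes $\tau$ and acts on the rows of $C$.

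The next result is an integral counterpart, for boxes, of the appearance of the cone over $\mathrm{Gr}(2,6)$ in Hilbert schemes of points, due to Katz and Hu (see [H]).

**Proposition 3.** *Let $R$ be local, and let $A$ be a box for an algebra with an adapted frame.*

(a) *Put $p_i=P(e_i)$, $f_i=A(e_{i+1})(p_{i+2},\cdot)$ and $N_2=\bigcap_i\ker f_i$. Then $R^5=\langle p_1,p_2,p_3\rangle\oplus N_2$. A basis of determinant 1 makes $A$ normal if and only if it consists of $p_1,p_2,p_3$ followed by a basis of $N_2$. Such bases form one free $\mathrm{SL}_2(R)$-orbit.*

(b) *For a normal box, $\mathfrak c$ is generated by the $2\times2$ minors of $C$, and*
$$\Phi(x;e_{i+1},e_{i+2})=\beta_i(x),\qquad F(e_1,e_2,e_3,y,z)=P_4(y)P_5(z)-P_5(y)P_4(z).\tag{5}$$

(c) *For a normal box, the coefficients of $\Phi$ are universal polynomials in $\varepsilon_i^{\pm1}$, the $b_j$ and the minors of $C$. If the minors vanish, (3) holds.*

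*Proof.* (a) Since $A(e_j)p_j=0$, the matrix $(f_i(p_j))$ is diagonal, with unit entries $\varepsilon_{i+1}$. This gives the splitting.

Take a basis as described. The relations $A(e_i)p_i=0$ and $A(e_i)(p_{i+1},p_{i+2})=\varepsilon_i$ give the shape of $\beta$ and show that $\gamma_i,\gamma_i'$ do not involve $X_i$. The definition of $N_2$ shows that they do not involve $X_{i-1}$. Now (2) gives $P(e_i)=\ell(e_i)\varepsilon_ip_i$, so $\ell(e_i)=\varepsilon_i^{-1}$.

Conversely, for a normal box, (2) gives $P(e_i)=u_i$, and each $f_i$ kills $u_4$ and $u_5$.

(b) Formulas (5) follow from $P(e_i)=u_i$ and (1). For the same reason, $\mathfrak c$ is generated by the $2\times2$ minors of the coefficient matrix of $(P_4,P_5)$. In $\beta\cdot\gamma$, the coefficients of $X_iX_{i+1}$ and $X_iX_4$ are $\varepsilon_is_i$ and $\varepsilon_it_i+b_{i-1}s_{i-1}$. So the linear map $(s,t)\mapsto\beta\cdot\gamma$ is split injective, and these minors generate the same ideal as those of $C$.

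(c) Put $p=\ell\beta-\gamma\times\gamma'$ and $\delta(x,z)=\gamma(x)P_4(z)+\gamma'(x)P_5(z)$. Then
$$\Phi=\det(\beta x,p(y),p(z))+p(y)\cdot\delta(x,z)-p(z)\cdot\delta(x,y)+\ell(x)\big(P_4(y)P_5(z)-P_5(y)P_4(z)\big).$$
The expressions $\gamma\times\gamma'$, $\delta$ and the last bracket are alternating bilinear in the rows of $C$. Hence they are linear in its minors. ∎

## 4. Proof of Theorem A

The description of the fibres was obtained in the proof of Lemma 1.

Over any field, an algebra with $F=0$ has non-isomorphic resolvents. If $\Phi\ne0$, take a normal box for it. By Proposition 3, keeping $\tau$ and taking $C$ of rank 0 or of rank 1 gives two inequivalent boxes with the same $\Phi$. If $\Phi=0$, use the zero box and the box whose only entry above the diagonal is $a_{12}=X_1$.

**Uniqueness.** Let $\mathcal U\subset\mathcal B$ be the open subscheme where $\mathfrak c=(1)$. Since $F$ is quadratic in each argument, $\mathcal U$ is covered by the open sets $\mathcal U_{\mathbf x}$ on which $D=F(x_1,\dots,x_5)$ is invertible, where each $x_j$ is some $e_a$ or $e_a+e_b$.

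Let $Q\in\mathcal U_{\mathbf x}(R)$. As in [O, Theorem 4.2], any resolvent has the canonical basis
$$D^{-1}P(x_1),\ P(x_2),\ \dots,\ P(x_5)$$
of $M^*$, and this basis has determinant 1 by (1). In it, the box is the matrix $A^Q(x)=(\Phi_Q(x;x_i,x_j))_{i,j}$ with first row and column divided by $D$. This matrix depends only on $Q$. So a resolvent is unique up to unique isomorphism, and it exists if and only if $\Phi_{A^Q}=\Phi_Q$.

**Existence.** By uniqueness, local resolvents glue. Hence "having a resolvent" is represented by a $\mathrm{GL}_4$-stable closed subscheme $Y\subseteq\mathcal U$. We must prove that $Y=\mathcal U$ as schemes.

The canonical basis identifies the open subscheme $\{D\ne0\}$ of the space $\mathbb A^{40}_{\mathbb Z}$ of boxes with $\mathrm{SL}_5\times(Y\cap\mathcal U_{\mathbf x})$. So $Y$ is smooth over $\mathbb Z$ of relative dimension 16.

Let $k$ be algebraically closed. We know that $Q_*\in Y(k)$. We claim that the tangent space of $\mathcal B_k$ at $Q_*$ has dimension at most 16.

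Consider a first-order deformation of the framed algebra together with lifts of the frame; the lifts contribute 4 parameters. This is the same as a first-order deformation of the ideal $I$ together with an expression for $e_4$ in the basis $1,\xi,\eta,\zeta,\eta\zeta$; the expression contributes 5 parameters. So the tangent space has dimension $\dim\operatorname{Hom}(I,Q_*)+1$.

A homomorphism $\varphi:I\to Q_*$ is determined by the 25 coordinates of its values on the generators. It satisfies
$$\eta\varphi(\xi^2)=\xi\varphi(\xi\eta),\quad \zeta\varphi(\xi^2)=\xi\varphi(\xi\zeta),\quad \zeta\varphi(\xi\eta)=\eta\varphi(\xi\zeta),$$
$$\eta\varphi(\xi\eta)=\xi\varphi(\eta^2),\quad \zeta\varphi(\xi\zeta)=\xi\varphi(\zeta^2).$$
Comparing linear terms shows that all five values have zero constant term. Comparing coefficients of $\eta\zeta$ gives five further independent conditions. So $\dim\operatorname{Hom}(I,Q_*)\le15$, which proves the claim.

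The local ring of $\mathcal U_k$ at $Q_*$ thus has embedding dimension at most 16, and it surjects onto the regular 16-dimensional local ring of $Y_k$. The two rings are therefore equal.

The support of the ideal of $Y_k$ in $\mathcal U_k$ is closed, is $\mathrm{GL}_4$-stable, and misses $Q_*$. By Lemma 1 it is empty. Since $Y$ is flat over $\mathbb Z$, its ideal sheaf $\mathcal I$ satisfies $\mathcal I\otimes k=0$ for every such $k$. By Nakayama's lemma, $\mathcal I=0$. ∎

## 5. Discrete valuation rings

Let $R$ be a discrete valuation ring with fraction field $K$ and arbitrary residue field. Let $Q$ be framed with $\Phi_Q\ne0$, and write $Q=Q_0[\pi^n]$ with $Q_0$ primitive. Fix any box $A$ for $Q\otimes K$. One exists by Theorem A or Lemma 1.

A *model* is a pair $(N,j)$, where $N\subset K^5$ is a lattice on which $\pi^jA$ is integral. We identify $(N,j)$ with $(\pi N,j-2)$. By (1), in a basis of $N$ of determinant $\pi^d$, the box $\pi^jA$ is a box for $Q_0[\pi^h]$, where
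$$h=n+5j+2d\ge0.$$
Call $h$ the *level* of the model.

A model of level $n$ has a unique representative with $j=d=0$. So the models of level $n$ are the resolvents of $Q$ inside the given resolvent of $Q\otimes K$. If $\mathfrak c(Q)\ne0$, Theorem A over $K$ shows that their number is $r(Q)$.

**Proposition 4.** *Models of every level $h\ge0$ exist. If $0\ne\mathfrak c(Q)\ne R$, then $r(Q)\geq2$. Moreover, Theorem C(1) holds.*

*Proof.* We use four moves, in the spirit of [B2, Lemmas 13–15]. The subspaces below refer to the reduction of the model modulo $\pi$.

- Adjoining $\pi^{-1}v$ to $N$, where $\bar v$ is a kernel vector, lowers the level by 2.
- Replacing $N$ by the preimage of an isotropic 3-space, and $j$ by $j-1$, lowers the level by 1.
- Doing the same with an isotropic plane raises the level by 1.
- Passing to any sublattice of colength 1 raises the level by 2.

By Lemma 2(b), a model of least level has level 0. By Lemma 2(a), all higher levels occur. If $n\ge2$, the last move gives several models of level $n$. If $n=1$, Lemma 2(a) gives at least two.

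Now let $n=0$ and $\mathfrak c=(\pi^m)$. The case $m=0$ is Theorem A. For $m>0$, choose an adapted frame and take $A$ integral and normal. The $p_i$ and $f_i$ of Proposition 3 are the same for every lattice of determinant 1. So every model of level 0 is $R^3\oplus N_2$, with $N_2\subset K^2$ of determinant 1.

The box is integral on such a lattice exactly when
$$N_2\subseteq\Lambda:=\{u\in K^2:uC\in R^6\}.$$
By Proposition 3(b), $\Lambda/R^2$ has length $m$. Hence the resolvents correspond to all the sublattices of colength $m$ in the rank 2 lattice $\Lambda$. There are at least two of these, and exactly $1+q+\dots+q^m$ if the residue field is $\mathbb F_q$. ∎

## 6. Proof of Theorem B

### Regular rings of dimension at most two

Such a ring is a finite product of domains, so let $R$ be a domain with fraction field $K$.

If $\Phi_Q=0$, take $M=R^4\oplus(\Lambda^4L)^{\otimes3}$ and any $\phi$ with values in $\Lambda^2R^2\subset\Lambda^2M$. Both $\phi=0$ and $\phi\neq0$ occur, so the resolvent exists and is not unique.

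Otherwise, fix a resolvent $M_K$ of $Q\otimes K$ and a finitely generated $R$-submodule spanning it. The localization of this submodule is a resolvent at all but finitely many primes $\mathfrak p$ of height one. At the remaining ones, and at finitely many others if we wish, choose any resolvent $M_{\mathfrak p}\subset M_K$. This is possible by Proposition 4.

The intersection $M=\bigcap_{\mathfrak p} M_{\mathfrak p}$ is finitely generated and reflexive, and has the prescribed localizations [Bo, VII, §4]. As $R$ is regular of dimension at most 2, $M$ is projective. The maps $\phi$ and $\theta^{\pm1}$ are integral in codimension one, hence integral. So $M$ is a resolvent.

If $\mathfrak c=0$, the non-isomorphic resolvents over $K$ from §4 thus give $r(Q)>1$. Now suppose $\mathfrak c\ne0$. Then $M_K$ is unique and has no nontrivial automorphisms. Every resolvent is the intersection of its localizations, so
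$$r(Q)=\prod_{\operatorname{ht}\mathfrak p=1}r(Q_{\mathfrak p}).$$
The uniqueness criterion follows from Theorem A and Proposition 4.

If $Q$ is maximal, then so is each $Q_{\mathfrak p}$. Otherwise the same intersection construction would give a larger quintic algebra. By [O, Lemma 4.5], a maximal algebra over a discrete valuation ring has $\mathfrak c=(1)$. This proves (2) and the sufficiency in (1).

### Necessity

Suppose every quintic $R$-algebra has a resolvent. We reduce to a decomposability question of the kind studied by Lissner [Li].

**Claim.** *For every prime $\mathfrak p$, each $\omega\in\Lambda^2R_{\mathfrak p}^4$ with $\mathrm{Pf}\,\omega=0$ has the form $w\wedge w'$.*

After multiplying $\omega$ by a unit of $R_{\mathfrak p}$, we may assume that it comes from an element of $\Lambda^2R^4$ with Pfaffian zero.

Consider the normal box with $\varepsilon_i=1$ and $b=0$, in which the first four columns of $C$ consist of indeterminates and the last two are zero. The minors of a generic $2\times4$ matrix generate the ring $\mathbb Z[\omega_{ij}]/(\mathrm{Pf})$. By Proposition 3(c) and (F1), the algebra of this box is defined over that ring.

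Specializing gives a quintic $R$-algebra with an adapted frame for which
$$F(e_1,e_2,e_3,y,z)=\sum_{i,j}\omega_{ij}\mu_i(y)\mu_j(z),\qquad\mu=(X_1X_2,\,X_2X_3,\,X_3X_1,\,X_1X_4).$$
By hypothesis it has a resolvent, and hence a normal box over $R_{\mathfrak p}$. Comparing coefficients in (5) proves the claim.

Let $\mathfrak m$ be the maximal ideal of $R_{\mathfrak p}$, and let $x,y,z,\dots$ be a minimal set of generators, say $e$ of them. The case $e=0$ is trivial.

Suppose $\omega=w\wedge w'$ has $\omega_{12}=x$. Since $x\notin\mathfrak m^2$, one of $w_1,w_2,w_1',w_2'$ is a unit. So there is a vector $w$ with $w\wedge\omega=0$ and with $w_1$ or $w_2$ a unit. We apply this in three cases.

- If $e\ge3$, take $\omega=xe_{12}+ye_{13}+ze_{23}$. Then $w_1z-w_2y+w_3x=0$, contradicting minimality.
- If $e=2$ and $ax+by=0$, take $\omega=xe_{12}+ye_{13}-be_{24}+ae_{34}$. Then $w_2y=w_3x$, so $w_2\in\mathfrak m$ and $w_1$ is a unit. Also $w_1b=w_4x$ and $w_1a=-w_4y$. So every relation between $x$ and $y$ is a multiple of the Koszul relation, and $x,y$ is a regular sequence.
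- If $e=1$ and $ax=0$, take $\omega=xe_{12}+ae_{34}$. Then $w_1a=w_2a=0$, so $a=0$.

Thus every $R_{\mathfrak p}$ is regular of dimension at most 2. ∎

## 7. Proof of Theorem C(2) and C(3)

Completing $R$ does not change the set of models, so assume $R$ is complete. Probabilities refer to additive Haar measure. We write $A(v,w)$ for the linear form $x\mapsto A(x)(v,w)$.

**Lemma 5.** *Let $A$ be a box over $R$ with $\bar\Phi_A\ne0$, and let $a\ge0$. For random $v,w\in R^5$,*
$$\Pr[A(v,w)\equiv0\bmod\pi^a]\le4(a+1)q^{-3a}.$$

*Proof.* Choose a direct summand $L'\subseteq R^4$ whose reduction is a complement to the kernel of $x\mapsto\bar A(x)$. Since $\bar\Phi$ vanishes on linearly dependent triples, $L'$ has rank at least 3.

For fixed $v$, the left and right kernels of the pairing $(x,w)\mapsto A(x)(v,w)\bmod\pi^a$ on $L'\times R^5$ have the same index. So the probability in question is at most
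$$\Pr_{x\in L',\,v\in R^5}[A(x)v\equiv0\bmod\pi^a].$$

For primitive $x\in L'$, the matrix $A(x)$ has elementary divisors $1,1,\pi^e,\pi^e,0$, where $e\le\infty$ is the valuation of $P(x)$. We claim that $\Pr[e\ge h]\le2q^{-h}$ for $h\ge1$.

For $h=1$ this holds because some component of $\bar P$ is a nonzero quadratic form. At a nonzero root $\bar x$ of $\bar P$, the form $\bar A(\bar x)$ has rank 2. Choose a basis in which its only entry above the diagonal is $a_{45}=1$. By (2), the derivative of $\bar P$ at $\bar x$ is $(\bar\beta,0,0)$, which is nonzero by Lemma 2(b). Hensel's lemma gives the claim.

For primitive $x$ and $j\geq1$ we therefore have
$$\Pr[A(x)v\equiv0\bmod\pi^j]=q^{-4j}\,\mathbb E\big[q^{2\min(e,j)}\big]\le q^{-4j}\Big(1+\sum_{h=1}^j2q^h\Big)\le4q^{-3j}.$$
Finally, $\Pr[x\in\pi^iL']\le q^{-3i}$. Each valuation $i<a$ of $x$ thus contributes at most $4q^{-3a}$, and the $x\in\pi^aL'$ contribute at most $q^{-3a}$. ∎

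**Proof of C(2).** Using a model of level 0, rescale so that $A$ is a box for $Q_0$. Levels are now $5j+2d$. Represent the models of level 0 by lattices $N^0$ with $j=d=0$. By C(1) there are $1+q+\dots+q^m$ of them. Represent the models of level $n$ by lattices $N$ with $j=n$ and $d=-2n$.

Given $N$ and $N^0$, there is a basis $v_1,\dots,v_5$ of $N^0$ such that
$$N=\langle\pi^{-\nu_i}v_i\rangle,\qquad\nu_1\ge\dots\ge\nu_5,\qquad\sum\nu_i=2n.$$
Integrality says that $\pi^{\nu_i+\nu_j-n}$ divides $A(v_i,v_j)$. By Lemma 2(b), applied to $N^0$,
$$\nu_2+\nu_3\le n,\qquad\nu_1+\nu_5\le n.$$

For each $N$, choose $N^0$ to minimize $\sum\nu_i^2$. We claim that then $\nu_1+\nu_4\le n$. If not, $\langle\pi^{-1}v_1,v_2,v_3,v_4,\pi v_5\rangle$ is another model of level 0. The two inequalities above also force $\nu_1>\nu_2$ and $\nu_4>\nu_5$. So replacing $(\nu_1,\nu_5)$ by $(\nu_1-1,\nu_5+1)$ lowers $\sum\nu_i^2$, a contradiction.

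It follows that $\nu_5\ge0$ and $\nu_1\le n$. There are at most $(n+1)^4$ such types $\nu$.

Fix $N^0$ and $\nu$, and put
$$a=\max(0,\nu_1+\nu_2-n),\qquad b=\max(0,\nu_1+\nu_3-n).$$
The bases of $N^0$ that yield a given $N$ form a coset of its stabilizer in $\mathrm{GL}_5(R)$. This coset has measure at least
$$(1-q^{-1})^5q^{-\sum_{i<j}(\nu_i-\nu_j)}\ge\tfrac1{32}\,q^{-(4\nu_1+2\nu_2-2\nu_4-4\nu_5)}.$$
A basis that yields a model satisfies $\pi^a\mid A(v_1,v_2)$ and $\pi^b\mid A(v_1,v_3)$. For fixed primitive $v_1$, the second condition has probability at most $q^{-b}$, because $\bar v_1$ is not a kernel vector. By Lemma 5, these bases have total measure at most $4(n+1)q^{-3a-b}$.

So $N^0$ and $\nu$ account for at most $128(n+1)q^E$ models, where
$$E=4\nu_1+2\nu_2-2\nu_4-4\nu_5-3a-b\le4n-(\nu_2+\nu_3+2\nu_4+4\nu_5)\le2n+\nu_1\le3n.$$
Summing over $N^0$ and $\nu$ gives the bound. ∎

**Proof of C(3).** Let $Q_0$ come from the normal box with $\varepsilon_i=1$, $s=(1,0,0)$, $s'=(0,\pi^m,0)$ and all other parameters zero. Let $Q=Q_0[\pi^n]$.

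In the notation of Proposition 4, at least $q^m$ of the lattices $N_2$ are not contained in $\pi\Lambda$. For each of these, choose a basis $u,u'$ of determinant 1 in which the normal box has $\bar s\ne0$. This box still does not involve $X_4$.

For $w,w'\in(R/\pi^n)^3$, the lattice $R^3+\pi^{-n}\langle u+w,u'+w'\rangle$ is a model of level $n$ exactly when
$$1+(w\times w')_i+s'_{i-1}w_{i-1}-s_{i-1}w'_{i-1}\equiv0\pmod{\pi^n}\qquad(i=1,2,3).$$
This is a linear system in $w'$ with determinant $\prod_i(w_{i+1}-s_{i-1})-w_1w_2w_3$. Modulo $\pi$, the determinant is a nonzero polynomial of degree at most 1 in each $w_i$. So it is a unit for a proportion at least $(1-q^{-1})^3\ge1/8$ of all $w$.

Distinct triples $(N_2,w,w')$ give distinct lattices. Hence $r(Q)\ge q^{3n+m}/8$. ∎

For $m=0$ this box is defined over $\mathbb Z$ and has $\mathfrak c=(1)$. The rings $Q_0[p^n]$ therefore show that the exponent $3/2$ is optimal over $\mathbb Z$.

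## 8. Proof of Theorem D

Every $Q$ in the sum is $Q_0[\pi^n]$ for a unique $n$ and a unique primitive $Q_0$. The two algebras have the same automorphism group, and $|\mathrm{Disc}\,Q|=t^{8n}|\mathrm{Disc}\,Q_0|$. So the sum equals $\mathcal M/(1-t^8)$, where $\mathcal M$ is the sum over primitive algebras.

### Step 1: passing to boxes

This step is the usual change of variables (compare [B3]). The group
$$G=\{(g,h)\in\mathrm{GL}_4\times\mathrm{GL}_5:\det h=(\det g)^{-3}\}$$
has dimension 40. It acts on boxes by $A(x)\mapsto\det g\cdot h^TA(gx)h$. By (1), this changes the frame of $Q_A$ by $g$.

Let $J(A)$ be the Jacobian determinant of the orbit map at the identity, computed in integral bases. Both $J(A)$ and $\mathrm{Disc}\,Q_A$ are relative invariants of degree 40. The characters of $G$ are the powers of $\det g$, and $G$ contains a one-parameter subgroup acting by nontrivial scalars. So the two invariants have the same character.

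By Theorem A, the boxes of nonzero discriminant form one orbit over $\bar{\mathbb Q}$. Hence $J$ is a constant multiple of $\mathrm{Disc}$. Again by Theorem A, a box for $\mathbb Z^5$ has étale stabilizer $S_5$ in every characteristic. So the constant is $\pm1$.

An orbit of $G(R)$ of nonzero discriminant therefore has measure $\operatorname{vol}G(R)\cdot|\mathrm{Disc}|/\#\mathrm{Stab}$, where
$$\operatorname{vol}G(R)=t^{16}\,\#\mathrm{GL}_4(\mathbb F_q)\cdot\kappa,\qquad\kappa=t^{24}\,\#\mathrm{SL}_5(\mathbb F_q).$$
The orbits with algebra $Q$ correspond to the orbits of $\mathrm{Aut}\,Q$ on its $r(Q)$ resolvents, with the same stabilizers. Hence
$$\mathcal M=\frac1{\operatorname{vol}G(R)}\sum_{0\ne B\in\mathcal B(\mathbb F_q)}I_B,\qquad I_B=\int_{\bar Q_A=B}\frac{dA}{r(Q_A)}.$$

### Step 2: the integrals

If $B\in\mathcal U(\mathbb F_q)$, then $r=1$ and the boxes for $B$ form one free $\mathrm{SL}_5(\mathbb F_q)$-orbit. So $I_B=t^{16}\kappa$.

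The other nonzero $B$ are given by (4), with $\ell,v\neq0$ taken modulo $(\ell,v)\sim(a\ell,a^{-2}v)$. There are $(q^4-1)^2/(q-1)$ of them. To compute $I_B$ we may assume that the frame is adapted.

Apply Proposition 3(a) over each ring $R/\pi^j$ and count points. It shows that the integral of an $\mathrm{SL}_5(R)$-invariant function over boxes with adapted frame equals $\kappa/(1-t^2)$ times its integral over the parameters $(\tau,C)$. Here $1-t^2$ is the volume of $\mathrm{SL}_2(R)$.

By Proposition 3(b) and (c), a normal box reduces to $B$ exactly when $\operatorname{rank}\bar C\le1$ and $\bar\tau$ takes one specific value. Indeed, (5) recovers $\bar\beta$ from $B$, and then (3) recovers $\bar\ell$. The condition on $\tau$ has measure $t^7$.

The matrices $C$ whose columns span a given sublattice of colength $m$ in $R^2$ have measure $t^{6m}(1-t^5)(1-t^6)$. By Theorem C(1), the number of such sublattices is exactly $r(Q_A)$. This cancels the weight $1/r$, and we get
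$$I_B=\frac{\kappa\,t^7}{1-t^2}\sum_{m\ge1}t^{6m}(1-t^5)(1-t^6)=t^{16}\kappa\,\frac{q^5-1}{q^2-1}.$$
Therefore
$$\mathcal M=U+\frac{(q^4-1)^2(q^5-1)}{(q-1)(q^2-1)\,\#\mathrm{GL}_4(\mathbb F_q)}=U+\frac{t^6(1+t^2)(1-t^5)}{(1-t)^2(1-t^2)(1-t^3)}.\tag{6}$$
Here $U=\#\mathcal U(\mathbb F_q)/\#\mathrm{GL}_4(\mathbb F_q)$. It is the mass $\sum1/\#\mathrm{Aut}$ of all quintic $\mathbb F_q$-algebras other than the three in Theorem A.

### Step 3: algebras over $\mathbb F_q$

Consider local algebras with residue field $\mathbb F_q$, dimension $d$ and embedding dimension $e$. The maximal ideal of each has $\#\mathrm{GL}_e(\mathbb F_q)\,q^{e(d-1-e)}$ generating $e$-tuples. So the mass of those with a given Hilbert function is the number of corresponding ideals of $\mathbb F_q[[x_1,\dots,x_e]]$, divided by this quantity.

| Hilbert function | Number of ideals |
|---|---|
| $(1,1,\dots,1)$ or $(1,2)$ | $1$ |
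| $(1,2,1)$ or $(1,2,2)$ | $q^2+q+1$ |
| $(1,2,1,1)$ | $q^2(q+1)$ |
| $(1,3,1)$, with multiplication form of rank $\ge2$ | $q^5+q^4+q^3$ |

The second and fourth rows count subspaces of quadrics. In the third row, the two initial quadrics span at most three dimensions of cubics, so they share a linear factor $y$. There are $q+1$ choices of $y$ up to scaling. The ideal is then $(xy-ax^3,\,y^2-bx^3)+(x,y)^4$ with $a,b$ arbitrary. The Hilbert functions $(1,3)$ and $(1,4)$, and $(1,3,1)$ with rank 1, are omitted because they give exactly the three excluded algebras.

Let $\lambda_d$ be the resulting mass in dimension $d$, and put $\Delta=q^5(q-1)^3(q+1)$. Then
$$\Delta\lambda_2=q^5(q-1)^2(q+1),\qquad\Delta\lambda_3=q^6(q-1),$$
$$\Delta\lambda_4=q^2(q-1)(q^3+q^2+1),\qquad\Delta\lambda_5=q^5+q^2-1.$$

Every finite algebra is uniquely the product of an étale algebra and some non-reduced local algebras. The étale algebras of each dimension have total mass 1. In our case the non-reduced part is one of the following:

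- empty;
- a single local factor with residue field $\mathbb F_q$;
- a product of factors of dimensions 2 and 3;
- $(\mathbb F_q[x]/x^2)^2$ or $\mathbb F_{q^2}[x]/x^2$.

Hence
$$U=1+\lambda_2+\lambda_3+\lambda_4+\lambda_5+\lambda_2\lambda_3+\frac1{2(q-1)^2}+\frac1{2(q^2-1)}=\frac{1-t+t^2+t^3+t^4-t^5+t^6-t^9}{(1-t)^2(1-t^2)}.$$

Substitute this into (6). Over the denominator $(1-t)^2(1-t^2)(1-t^3)$, the numerator of $\mathcal M$ is
$$1-t+t^2+2t^4-2t^5+t^6-t^7+2t^8-2t^9-t^{11}+t^{12}-t^{13}=(1-t)f(t).$$
Multiplying $\mathcal M$ by $(1-t)/(1-t^8)$ gives Theorem D. ∎
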